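\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\set}{\{}{\}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\domhad}{domhad}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
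\newtheorem{obs}[thm]{Observation}
\allowdisplaybreaks

\title{\bf\boldmath The Extremal Function for Dominating $K_t$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \defn{dominating $K_t$-model} is a list of $t$ disjoint non-empty connected subgraphs of a graph, each of which dominates all those that follow it. Illingworth and Wood showed that the largest average degree of a graph without such a model lies between $(1-o(1))t\ln t$ and $2^{t-2}$, and conjectured that the lower bound is asymptotically tight. Gir\~ao, Norin, Tamitegama and Tan reduced the upper bound to $\OO(t\ln^2t)$. We prove that the answer is $2t\ln t+\OO(t\ln\ln t)$. So the conjectured order of magnitude is correct, but the conjectured constant is not. The lower bound comes from very unbalanced bipartite graphs, and irregularity is necessary: degree $(1+o(1))t\ln t$ forces a dominating $K_t$-model whenever all degrees are within a constant factor of each other. It also follows that graphs with no dominating $K_t$-model are $(2+o(1))t\ln t$-colourable.
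\end{abstract}

\section{Introduction}

Let $T_1,\dots,T_t$ be disjoint non-empty connected subgraphs of a graph $G$. They form a \defn{$K_t$-model} if every two of them are joined by an edge. Illingworth and Wood~\cite{IW25} call $(T_1,\dots,T_t)$ a \defn{dominating $K_t$-model} if more is true: each $T_i$ contains a neighbour of every vertex of $T_{i+1}\cup\dots\cup T_t$. The largest $t$ for which $G$ has such a model is denoted by \defn{$\domhad(G)$}. This paper determines asymptotically how dense a graph with $\domhad(G)<t$ can be. Write \defn{$f(t)$} for the supremum of the average degrees of these graphs.

For ordinary models the corresponding function has order $t\sqrt{\ln t}$, by work of Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84}, and Thomason~\cite{Thomason01} found its leading constant. For dominating models, Illingworth and Wood~\cite{IW25} proved that $(1-o(1))t\ln t\leq f(t)\leq 2^{t-2}$, where the lower bound is given by $G(n,p)$ with $p$ a small constant. They conjectured that $f(t)=\OO(t\ln t)$, and indeed that their lower bound is asymptotically tight. The best previous upper bound is $f(t)=\OO(t\ln^2t)$, due to Gir\~ao, Norin, Tamitegama and Tan~\cite{GNTT26}.

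We prove the first form of the conjecture and disprove the second. For all large $t$,
\begin{equation*}
2t(\ln t-6\ln\ln t)\;\leq\; f(t)\;\leq\;2t(\ln t+\ln\ln t+100)
\end{equation*}
(Theorems~\ref{Lower} and~\ref{Upper}). In particular, $f(t)=(2+o(1))t\ln t$.

The factor $2$ is caused by irregularity. In our examples a typical vertex has degree about $t\ln t$, while half of the total degree sits on a tiny set of vertices. If the maximum degree is at most a constant times the minimum degree, then we show that minimum degree $(1+o(1))t\ln t$ is already enough (Theorem~\ref{Regular}). For such graphs a bound of $\OO(t\ln t)$ was obtained in~\cite{GNTT26}.

Interest in $f(t)$ comes largely from colouring. Illingworth and Wood~\cite{IW25} asked whether $\chi(G)\leq\domhad(G)$ always holds. This is true if $\domhad(G)\leq4$ \cite{IW25,D4CT}, but false in general~\cite{IS26}. Our upper bound lowers the best known bound on the chromatic number of graphs with no dominating $K_t$-model from $\OO(t\ln^2t)$ to $(2+o(1))t\ln t$ (Corollary~\ref{Colouring}). We do not settle whether $\OO(t)$ colours suffice.

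As in~\cite{GNTT26}, we build the model one subgraph at a time, by sampling a random set and joining up its components. If only the number of vertices used matters, then the joining is known to be cheap; see Caro, West and Yuster~\cite{CWY00} and Alon~\cite{Alon23}. Here, however, using a vertex costs its degree, and for weighted problems even high connectivity does not prevent a loss that grows with the order of the graph~\cite{CGK14}. The proof in~\cite{GNTT26} deals with this by passing to an almost regular or a highly unbalanced subgraph. We make no such reduction. Instead we join components in order of increasing cost, as in Kruskal's algorithm~\cite{Kruskal56}, and discard the regions whose boundary is expensive and was missed by the sample. When there are about $d$ edges per vertex, we can arrange that boundaries have at least $d/2$ vertices, and so are missed with probability at most $d^{-1/2}$. This is just enough to pay for joining through vertices of degree up to $d^{3/2}$, and for discarding beyond that point.

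\section{Basics}

Graphs are finite and simple. A graph $G$ has $\abs{G}$ vertices and $e(G)$ edges. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]\coloneqq X\cup N(X)$. The set $X$ is \defn{connected} if $G[X]$ is. We identify components with their vertex sets, and write $x^+\coloneqq\max\set{x,0}$. No attempt is made to optimise additive constants.

All our models are built with the following fact, which is immediate from the definition.

\begin{obs}[\cite{IW25}]\label{Prepend}
If $T$ is a non-empty connected set in $G$, then $\domhad(G)\geq1+\domhad(G[N(T)])$.
\end{obs}

The next lemma is a variant of the standard argument that makes a dominating set connected~\cite{DM82}.

\begin{lem}\label{Join}
Let $R\subseteq S\subseteq B\subseteq V(G)$, where every vertex of $B\setminus S$ has a neighbour in $R$. For $X\supseteq R$, let $c(X)$ be the number of components of $G[X]$ that meet $R$. Then there is a set $Q\subseteq B\setminus S$ with $c(S\cup Q)=c(B)$ and $\abs{Q}\leq2(c(S)-c(B))$.
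\end{lem}

\begin{proof}
Enlarging $X$ cannot increase $c(X)$. If $c(S)=c(B)$, take $Q=\emptyset$. Otherwise some path in $G[B]$ joins two vertices of $R$ that lie in different components of $G[S]$. Choose such a path with the fewest vertices outside $S$, and let these be $x_1,\dots,x_k$ in order. Suppose that $k\geq3$, and let $y\in R$ be a neighbour of $x_2$. One end of the path is not in the component of $G[S]$ containing $y$. Walking from that end to $x_2$ and then to $y$ uses at most $k-1$ vertices outside $S$, a contradiction. So $k\leq2$. Adding $x_1,\dots,x_k$ to $S$ decreases $c(S)$, and the result follows by induction.
\end{proof}

We generate random sets as follows. Given positive reals $(q_v\colon v\in V(G))$, give each vertex $v$ an independent \defn{arrival time} that is exponentially distributed with rate $q_v$. The \defn{sample} is the set of vertices that arrive by time $1$. Each vertex $v$ lies in the sample independently, with probability at most $q_v$. Moreover, if $v\in M\subseteq V(G)$ and $q(M)\coloneqq\sum_{u\in M}q_u$, then
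\begin{equation}\label{eq:sample}
\bP(\text{the sample avoids }M)=e^{-q(M)},\qquad
\bP(v\text{ arrives first in }M)=\frac{q_v}{q(M)}.
\end{equation}
We will count components by charging each one to an earliest vertex, a device also used in~\cite{GNTT26}.

\section{Random Graphs}

This section proves the lower bound. The argument is a first moment calculation, like the one for $G(n,p)$ in~\cite{IW25}. The point is that in a bipartite graph only the vertices on one side can dominate those on the other, so enlarging one side doubles the average degree without helping to build a model.

\begin{thm}\label{Lower}
For every sufficiently large $t$, there is a bipartite graph with average degree at least $2t(\ln t-6\ln\ln t)$ and no dominating $K_t$-model.
\end{thm}

\begin{proof}
Let $\ell\coloneqq\ln t$, and put
\begin{equation*}
p\coloneqq1/\ell,\qquad h\coloneqq\ceil{t/\ell},\qquad s\coloneqq\floor{\ell(\ell-5\ln\ell)},\qquad a\coloneqq s(t-2h).
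\end{equation*}
Take disjoint sets $A$ and $B$ of sizes $a$ and $a^2$, and form $G$ by including each edge between them independently with probability $p$. By Chebyshev's inequality, $e(G)\geq pa^3-a^2$ with probability $1-o(1)$. In that case the average degree is at least $2pa-4=2t(\ell-5\ln\ell-\OO(1))$, which is large enough.

A \defn{configuration} consists of disjoint sets $A_1,\dots,A_h\subseteq A$ of size $s$ and a set $W\subseteq B$ of size $h$, such that each vertex of $W$ has a neighbour in each $A_i$. The expected number of configurations is at most
\begin{equation*}
a^{sh}a^{2h}\bigl(1-(1-p)^s\bigr)^{h^2}\leq\exp\bigl\{h\bigl((s+2)\ln a-h(1-p)^s\bigr)\bigr\}.
\end{equation*}
Now $(1-p)^s\geq e^{-ps-p^2s}\geq\ell^5/(et)$, so $h(1-p)^s\geq\ell^4/e$, whereas $(s+2)\ln a=\OO(\ell^3)$. The expectation is therefore $o(1)$, and we may fix $G$ with the required average degree and no configuration.

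Suppose that $(T_1,\dots,T_t)$ is a dominating $K_t$-model in $G$. Since $A$ is independent, at most one $T_i$ avoids $B$. So the last $h+1$ of the $T_i$ contain a set $W$ of $h$ vertices of $B$. For $i\leq t-h-1$, the set $V(T_i)\cap A$ contains a neighbour of every vertex of $W$. These sets are disjoint, so fewer than $t-2h$ of them have more than $s$ vertices. Hence at least $h$ of them have at most $s$ vertices. As $hs\leq a$, we can enlarge $h$ of them to disjoint subsets of $A$ of size exactly $s$. This gives a configuration, a contradiction.
\end{proof}

\section{Average Degree}

This section proves the upper bound. For an integer $d\geq16$ and a graph $G$, let
\begin{equation*}
\Phi_d(G)\coloneqq e(G)-d\abs{G}+\tfrac12d^2+\sqrt{\abs{G}}.
\end{equation*}
Say $G$ is \defn{$d$-dense} if $\abs{G}\geq d$ and $\Phi_d(G)\geq0$, and \defn{$d$-minimal} if in addition no proper subgraph of $G$ is $d$-dense. Every graph with average degree at least $2d$ is $d$-dense. We will show that one subgraph of the model can be split off while lowering $d$ by only $\ln d+\OO(1)$.

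The term $\frac12d^2$ forces high connectivity, by an argument of Mader~\cite{Mader72}. The term $\sqrt{\abs{G}}$ gives a weak form of expansion, in the spirit of Koml\'os and Szemer\'edi~\cite{KS96}.

\begin{lem}\label{Minimal}
Let $G$ be a $d$-minimal graph with $n=d+r$ vertices. Then:
\begin{enumerate}[(a)]
\item $r\geq\frac12\sqrt n$;
\item $G$ has minimum degree at least $d$;
\item $\sum_v(\deg(v)-d)\leq dr$, and $e(H)\leq d\abs{H}$ for every subgraph $H$ of $G$;
\item every non-empty set $X$ of at most $n/2$ vertices satisfies
\begin{equation*}
\abs{N(X)}\geq\frac d2+\frac{\sqrt{\abs{N[X]}}}{2d}.
\end{equation*}
In particular, $G$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Since $e(G)\leq\binom n2$, we have $0\leq2\Phi_d(G)\leq r^2-n+2\sqrt n$. As $n\geq16$ and $r\geq0$, this proves (a).

By minimality, $\Phi_d(H)<0$ for every proper subgraph $H$ with at least $d$ vertices. By (a) this applies to $G-v$ for each vertex $v$. So $0<\Phi_d(G)-\Phi_d(G-v)<\deg(v)-d+1$, which proves (b).

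Deleting an edge shows that $\Phi_d(G)<1$. Thus every subgraph $H$ with at least $d$ vertices has $\Phi_d(H)<1$, and so $e(H)\leq d\abs{H}-\frac12d^2$. Taking $H=G$ gives the first part of (c). The second part also follows, since it is trivial for $\abs{H}<d$.

For (d), if $N[X]=V(G)$, then $\abs{N(X)}\geq n/2\geq d/2+\sqrt n/4$ by (a), as required. Otherwise $G_1\coloneqq G[N[X]]$ and $G_2\coloneqq G-X$ are proper subgraphs with union $G$. Each contains some vertex along with all its neighbours, so each has more than $d$ vertices. Writing $x\coloneqq\abs{X}$,
\begin{equation*}
0>\Phi_d(G_1)+\Phi_d(G_2)-\Phi_d(G)\geq-d\abs{N(X)}+\tfrac12d^2+\sqrt{\abs{N[X]}}+\sqrt{n-x}-\sqrt n.
\end{equation*}
Since $n-x\geq x$, we have $\sqrt n-\sqrt{n-x}=x/(\sqrt n+\sqrt{n-x})\leq\frac12\sqrt x\leq\frac12\sqrt{\abs{N[X]}}$, and (d) follows.
\end{proof}

For the next four lemmas, fix a $d$-minimal graph $G$ with vertex set $V$ and $n=d+r$ vertices. All implied constants are absolute. The \defn{weight} of a vertex $v$ is $w(v)\coloneqq\deg(v)-d$, an integer with $0\leq w(v)<r$. For $X\subseteq V$, let $w(X)\coloneqq\sum_{v\in X}w(v)$, and let \defn{$m(X)$} be the number of edges with an end in $X$, minus $d\abs{X}$. So $m(X)$ is the drop in $e(G)-d\abs{G}$ caused by deleting $X$.

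For each integer $j\geq0$, let $A_j\coloneqq\set{v\in V\colon w(v)\geq2^j}$. By Lemma~\ref{Minimal}(c),
\begin{equation}\label{eq:levels}
\sum_{j\geq0}2^j\abs{A_j}\leq2w(V)\leq2dr.
\end{equation}
Call $j$ \defn{high} if $2^j\geq d^{3/2}$, and \defn{low} otherwise. A \defn{$j$-piece} is a component of $G-A_j$ with at most $n/2$ vertices, and a \defn{piece} is a $j$-piece for some $j$. If $X$ is a $j$-piece, then $N(X)\subseteq A_j$. Any two pieces are disjoint or nested.

Let $R_0$ be the sample in which every vertex has rate $(\ln d)/d$. A piece $X$ is \defn{missed} if $N(X)\cap R_0=\emptyset$. By \eqref{eq:sample} and Lemma~\ref{Minimal}(d),
\begin{equation}\label{eq:missed}
\bP(X\text{ is missed})=d^{-\abs{N(X)}/d}\leq d^{-1/2}.
\end{equation}
Define three disjoint random sets:
\begin{itemize}
\item $Y$ is the union, over all high $j$, of the missed $j$-pieces;
\item $R\coloneqq R_0\setminus Y$;
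\item $U$ is the set of vertices outside $R\cup Y$ with no neighbour in $R$.
\end{itemize}
Let $S_0\coloneqq R\cup Y\cup U$. Then $R_0\subseteq S_0$, and every vertex outside $S_0$ has a neighbour in $R$. We are going to delete $S_0$, together with some further vertices that join up $R$. The vertices of $Y\cup U$ may help with the joining, but need not end up connected to $R$.

First we show that deleting $Y$ and $U$ is cheap.

\begin{lem}\label{CostY}
$\bE(m(Y)^+)\leq2r$.
\end{lem}

\begin{proof}
Fix $j$, and let $Z$ be the union of the $j$-pieces $X$ with $m(X)>0$. No edge joins two different $j$-pieces, so Lemma~\ref{Minimal}(c) gives
\begin{equation*}
\sum_{j\text{-pieces }X}m(X)^+=m(Z)\leq e(G[N[Z]])-d\abs{Z}\leq d\abs{N(Z)}\leq d\abs{A_j}.
\end{equation*}
Among the pieces that make up $Y$, the maximal ones partition $Y$, and $m$ is subadditive on disjoint sets. Hence, by \eqref{eq:missed} and \eqref{eq:levels},
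\begin{equation*}
\bE(m(Y)^+)\leq d^{-1/2}\sum_{j\text{ high}}d\abs{A_j}\leq d^{-1}\sum_{j\text{ high}}2^j\abs{A_j}\leq2r.\qedhere
\end{equation*}
\end{proof}

For $u\in V$, let \defn{$b(u)$} be the number of neighbours of $u$ outside $Y$.

\begin{lem}\label{CostU}
For each $u\in V$ and integer $k\geq0$, we have $\bP(u\in U\text{ and }b(u)\geq k)\leq d^{-k/d}$. Moreover,
\begin{equation*}
\bE\Bigl(\sum_{u\in U}(b(u)-d)^+\Bigr)\leq r.
\end{equation*}
\end{lem}

\begin{proof}
Reveal which vertices are in $R_0$ one at a time, in order of non-increasing weight. If $v$ lies in a piece $X$, then every vertex of $N(X)$ has larger weight than $v$. So when we reach $v$, we already know whether $v\in Y$. Each time we reach a neighbour of $u$ outside $Y$, it avoids $R_0$ with conditional probability $d^{-1/d}$. If $u\in U$ and $b(u)\geq k$, then this happens on each of the first $k$ such occasions. This proves the first claim. Summing it over $d<k\leq\deg(u)$ shows that $u$ contributes at most $w(u)/d$ to the expectation, and $w(V)/d\leq r$.
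\end{proof}

Next we check that few vertices are deleted.

\begin{lem}\label{Size}
$\bE(\abs{R_0}+\abs{Y}+\abs{U})=\OO(rd^{-1/2}\ln d)$.
\end{lem}

\begin{proof}
By Lemma~\ref{Minimal}(a), $n=d+r\leq3r\sqrt d$. So $\bE\abs{R_0}\leq n(\ln d)/d\leq3rd^{-1/2}\ln d$. If $r\leq d^{3/2}$, then for high $j$ the set $A_j$ is empty and there are no $j$-pieces. In this case $Y=\emptyset$, and Lemma~\ref{CostU} with $k=d$ gives $\bE\abs{U}\leq n/d\leq3rd^{-1/2}$. So assume that $r>d^{3/2}$, and hence $n\leq2r$.

Let $X$ be a piece, and let $j$ be least such that $X$ is a $j$-piece. If $j\geq1$, then $X$ meets $A_{j-1}$, since otherwise it would be a $(j-1)$-piece. Thus $\abs{N[X]}\geq2^{j-1}$, which also holds if $j=0$. By \eqref{eq:missed} and Lemma~\ref{Minimal}(d), $X$ is missed with probability at most $d^{-1/2}\exp(-2^{j/2}/(3d^2))$. A vertex $v$ lies in at most one $j$-piece for each $j$, so
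\begin{equation*}
\bP(v\in Y)\leq\rho\coloneqq d^{-1/2}\sum_{j\geq0}\exp\Bigl(-\frac{2^{j/2}}{3d^2}\Bigr)=\OO(d^{-1/2}\ln d).
\end{equation*}
If $b(u)<d/2$, then more than half of the neighbours of $u$ are in $Y$. By Markov's inequality this has probability at most $2\rho$. With Lemma~\ref{CostU} we get $\bP(u\in U)\leq2\rho+d^{-1/2}$. Therefore $\bE(\abs{Y}+\abs{U})\leq(3\rho+d^{-1/2})\cdot2r$.
\end{proof}

The key step is that $R$ can be joined up at a cost of $\OO(r)$, whereas $R$ itself costs about $r\ln d$.

\begin{lem}\label{CostQ}
For each outcome one can choose a set $Q\subseteq V\setminus S_0$ with $\abs{Q}\leq2\abs{R}$ such that at most one component of $G[S_0\cup Q]$ meets $R$, and so that $\bE(w(Q))\leq88r$.
\end{lem}

\begin{proof}
Let $J$ be least with $2^J\geq r$, so that $A_J=\emptyset$ and $2^J<2r$. For $0\leq j\leq J$, put $B_j\coloneqq S_0\cup(V\setminus A_j)$. In the notation of Lemma~\ref{Join}, let $c_j\coloneqq c(B_j)$ and $c_{-1}\coloneqq c(S_0)\leq\abs{R}$. Since $G$ is connected, $c_J\leq1$.

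For $j=0,1,\dots,J$ in turn, apply Lemma~\ref{Join} with $S=S_0\cup Q_0\cup\dots\cup Q_{j-1}$ and $B=B_j$. This gives $Q_j\subseteq V\setminus(S\cup A_j)$ with $c(S\cup Q_j)=c_j$ and $\abs{Q_j}\leq2(c_{j-1}-c_j)$. Let $Q\coloneqq Q_0\cup\dots\cup Q_J$. Then $\abs{Q}\leq2\abs{R}$ and $c(S_0\cup Q)\leq1$. Vertices of $Q_0$ have weight $0$, and vertices of $Q_j$ have weight less than $2^j$, so
\begin{equation}\label{eq:kruskal}
w(Q)\leq4\sum_{j=0}^{J-1}2^jc_j.
\end{equation}

Fix $j$; we bound $\bE(c_j)$. For each $a\in A_j$, define a set $M(a)$, independently of the sample, as follows. If $a$ has a neighbour in some $j$-piece, then fix one such piece $X$ and let $M(a)\coloneqq N(X)$. Otherwise let $M(a)\coloneqq N[\set{a}]$. In both cases $a\in M(a)$ and $\abs{M(a)}\geq d/2$.

At most one component of $G[B_j]$ contains a component of $G-A_j$ with more than $n/2$ vertices. Let $F$ be any other component of $G[B_j]$ that meets $R$. Every component of $G-A_j$ that meets $N[F]$ is contained in $F$, and so is a $j$-piece. There are two cases.

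First suppose that $F\cap R_0\cap A_j$ is non-empty, and let $a$ be its earliest vertex. Either $M(a)=N(X)$ for a $j$-piece $X\subseteq F$, or $M(a)=N[\set{a}]$ and all neighbours of $a$ are in $A_j$. Since $R_0\subseteq B_j$, in both cases $M(a)\cap R_0\subseteq F\cap A_j$. Hence $a$ arrives first in $M(a)$. By \eqref{eq:sample}, the expected number of components $F$ of this kind is at most $\sum_{a\in A_j}1/\abs{M(a)}\leq2\abs{A_j}/d$.

Now suppose that $F\cap R_0\cap A_j=\emptyset$. Then $F$ contains a $j$-piece $X$ that meets $R$. Any vertex of $N(X)\cap R_0$ would lie in $F\cap R_0\cap A_j$, so $X$ is missed. As $X$ meets $R$, it is not contained in $Y$, and so $j$ is low. We claim that each piece $X$ satisfies
\begin{equation*}
\bP(X\text{ is missed and meets }R_0)\leq4\abs{X}d^{-3/2}.
\end{equation*}
If $\abs{X}\geq d/4$, this follows from \eqref{eq:missed}. Otherwise $\abs{N(X)}\geq3d/4$ by Lemma~\ref{Minimal}(b). The two events are independent, so the probability is at most $d^{-3/4}\cdot\abs{X}(\ln d)/d$, and $\ln d\leq4d^{1/4}$. This proves the claim. Since the $j$-pieces are disjoint, the expected number of components $F$ of the second kind is at most $4nd^{-3/2}$.

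We have shown that $\bE(c_j)\leq1+2\abs{A_j}/d$ for high $j$, and that the same bound holds for low $j$ with the extra term $4nd^{-3/2}$. The sum of $2^j$ over low $j<J$ is at most $2\min\set{r,d^{3/2}}$, and $n\min\set{r,d^{3/2}}\leq dr+rd^{3/2}\leq2rd^{3/2}$. So by \eqref{eq:levels},
\begin{equation*}
\sum_{j=0}^{J-1}2^j\,\bE(c_j)\leq2r+4r+16r=22r.
\end{equation*}
The result follows from \eqref{eq:kruskal}.
\end{proof}

We now combine these estimates.

\begin{lem}\label{Step}
There is a constant $d_0$ such that for every integer $d\geq d_0$, every $d$-dense graph $G$ has a non-empty connected set $T$ for which $G[N(T)]$ contains a $(d-\ceil{\ln d}-94)$-dense subgraph.
\end{lem}

\begin{proof}
By passing to a subgraph we may assume that $G$ is $d$-minimal. Use the notation above, and let $S\coloneqq S_0\cup Q$. This is the disjoint union of $Y$, $U$, $R$ and $Q$. An edge with an end in $S$ either meets $Y$, or joins a vertex of $U$ to a vertex outside $Y$, or meets $R\cup Q$. Thus
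\begin{equation*}
m(S)\leq L\coloneqq m(Y)^++\sum_{u\in U}(b(u)-d)^++w(R)+w(Q).
\end{equation*}
Note that $L\geq0$ and $\bE(w(R))\leq w(V)(\ln d)/d\leq r\ln d$. So $\bE(L)\leq(\ln d+91)r$ by Lemmas~\ref{CostY}, \ref{CostU} and~\ref{CostQ}. Also $\abs{S}\leq3\abs{R_0}+\abs{Y}+\abs{U}$, so Lemma~\ref{Size} gives $\bE\abs{S}\leq r/\ln^2d$ for large $d$. Hence we may fix an outcome with
\begin{equation*}
L+\abs{S}\ln^2d\leq(\ln d+92)r.
\end{equation*}

Let $\sigma\coloneqq\ceil{\ln d}+94$ and $H\coloneqq G-S$. For large $d$ we have $\sigma\leq\ln^2d$. So $\abs{S}<r$, which means that $\abs{H}>d$. Using $\sqrt n\leq2r$,
\begin{align*}
\Phi_{d-\sigma}(H)&=\Phi_d(H)+\sigma(\abs{H}-d)+\tfrac12\sigma^2\\
&\geq\Phi_d(G)-m(S)-\sqrt n+\sigma(r-\abs{S})\\
&\geq(\sigma-2)r-(L+\sigma\abs{S})\geq0.
\end{align*}
Thus $H$ is $(d-\sigma)$-dense. Every vertex of $H$ has a neighbour in $R$, so $R\neq\emptyset$. By Lemma~\ref{CostQ}, a single component $T$ of $G[S]$ contains $R$, and then $V(H)\subseteq N(T)$.
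\end{proof}

\begin{thm}\label{Upper}
For every sufficiently large $t$, every graph with average degree at least $2t(\ln t+\ln\ln t+100)$ has a dominating $K_t$-model.
\end{thm}

\begin{proof}
Such a graph is $d$-dense for $d\coloneqq\floor{t(\ln t+\ln\ln t+100)}$. For large $t$ we have $\ln d\leq\ln t+\ln\ln t+1$. Apply Lemma~\ref{Step} repeatedly, $t-1$ times in all, each time to the subgraph produced by the previous application. Each application lowers the density parameter by at most $\ln t+\ln\ln t+96$. So the parameter never falls below $4t-1\geq d_0$, and every application is valid. The final graph is non-empty, so it has a dominating $K_1$-model. The result follows from Observation~\ref{Prepend}.
\end{proof}

\section{Nearly Regular Graphs}

This section removes the factor $2$ when all degrees are comparable. Joining components is now easy. The difficulty is that a dense subgraph may have vertices of only half the typical degree, and dominating these with a uniform sample would double the cost. We therefore penalise low degrees quadratically, and sample faster where they occur.

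For a real $D>0$, the \defn{deficiency} of a vertex $v$ in a graph $H$ is $y_v\coloneqq(1-\deg_H(v)/D)^+$. Say $H$ is \defn{$(D,\eta)$-good} if it is non-empty and $\sum_vy_v^2\leq\eta\abs{H}$.

\begin{lem}\label{RegularStep}
For all $\epsilon\in(0,\frac14)$ and $K\geq1$ there are $C$ and $D_0$ with the following property. Let $D\geq D_0$ and $0\leq\eta\leq\epsilon^2$, and put
\begin{equation*}
p\coloneqq\frac{\ln D}{(1-2\epsilon)D},\qquad D'\coloneqq(1-p)D,\qquad\eta'\coloneqq(1+Cp)\eta+\frac CD.
\end{equation*}
Then every $(D,\eta)$-good graph $H$ with maximum degree at most $KD$ has a non-empty connected set $T$ for which $H[N(T)]$ contains a $(D',\eta')$-good subgraph.
\end{lem}

\begin{proof}
Implied constants in this proof depend only on $\epsilon$ and $K$. We may assume that no proper subgraph of $H$ is $(D,\eta)$-good. Then $H$ is connected, and $n\coloneqq\abs{H}\geq2$ since $\eta<1$. Deleting a vertex $v$ increases $y_u^2$ by at most $2y_u/D+1/D^2$ for each neighbour $u$. As $H-v$ is not $(D,\eta)$-good,
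\begin{equation*}
\frac2D\sum_{u\in N(v)}y_u\geq y_v^2-\eta-\frac KD\geq y_v^2-2\epsilon^2.
\end{equation*}
Let $R$ be the sample with rates $q_u\coloneqq p(1+y_u/\epsilon)$. Since $y-y^2/(2\epsilon)\leq\epsilon/2$ for all $y$, every vertex $v$ satisfies
\begin{equation*}
q(N(v))\geq pD\Bigl(1-y_v+\frac{y_v^2}{2\epsilon}-\epsilon\Bigr)\geq pD(1-2\epsilon)=\ln D.
\end{equation*}

Let $U$ be the set of vertices outside $R$ with no neighbour in $R$. By \eqref{eq:sample}, $\bE\abs{U}\leq n/D$. The earliest vertex $v$ of a component of $H[R]$ arrives first in $N[\set{v}]$. So the expected number of these components is at most $\sum_vq_v/\ln D=\OO(n/D)$. Lemma~\ref{Join}, applied with $S=R\cup U$ and $B=V(H)$, gives a set $Q$ with $\bE\abs{Q}=\OO(n/D)$ such that at most one component of $H[R\cup U\cup Q]$ meets $R$. Let $H'\coloneqq H-(R\cup U\cup Q)$. If $H'$ is non-empty, then there is such a component $T$, and $V(H')\subseteq N(T)$. It remains to find an outcome for which $H'$ is $(D',\eta')$-good.

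Let $\xi_v\coloneqq(\abs{N(v)\cap R}-p\deg_H(v))/D'$. For $v\notin R$,
\begin{equation*}
1-\frac{\deg_{H-R}(v)}{D'}=1-\frac{\deg_H(v)}D+\xi_v\leq y_v+\xi_v.
\end{equation*}
So the squared deficiency of $v$ in $H-R$, with respect to $D'$, is at most $(y_v+\xi_v)^2$. We have
\begin{equation*}
\bE(\xi_v)\leq\frac p{\epsilon D'}\sum_{u\in N(v)}y_u\qquad\text{and}\qquad\bE(\xi_v^2)=\OO(p^2)=\OO(1/D),
\end{equation*}
where the second bound holds because $\abs{N(v)\cap R}$ is a sum of independent indicators with mean $\OO(pD)$, and $pD\geq1$. Vertices with positive deficiency have degree less than $D$, so
\begin{equation*}
\sum_v\sum_{u\in N(v)}y_uy_v\leq\sum_v\deg_H(v)\,y_v^2\leq D\eta n.
\end{equation*}
Hence $\sum_v\bE((y_v+\xi_v)^2)\leq(1+\OO(p))\eta n+\OO(n/D)$. Deleting one vertex of $U\cup Q$ increases the sum of squared deficiencies by at most $KD\cdot2/D'=\OO(1)$. So if $y'_v$ is the deficiency of $v$ in $H'$ with respect to $D'$, then
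\begin{equation*}
\bE\Bigl(\sum_{v\in V(H')}(y'_v)^2\Bigr)\leq(1+\OO(p))\eta n+\OO(n/D).
\end{equation*}
On the other hand, $\bE\abs{H'}\geq(1-\OO(p))n$. Choosing $C$ and then $D_0$ large enough, the random variable $\eta'\abs{H'}-\sum_v(y_v')^2$ has positive expectation. In any outcome where it is positive, $H'$ is non-empty and $(D',\eta')$-good.
\end{proof}

\begin{thm}\label{Regular}
Fix $K\geq1$. Every graph $G$ with minimum degree $\delta$ and maximum degree at most $K\delta$ satisfies
\begin{equation*}
\domhad(G)\geq(1-o(1))\frac{\delta}{\ln\delta}\qquad\text{as }\delta\to\infty.
\end{equation*}
\end{thm}

\begin{proof}
Fix $\epsilon\in(0,\frac14)$, let $\delta$ be large, and let $k\coloneqq\floor{(1-3\epsilon)\delta/\ln\delta}$. The graph $G$ is $(\delta,0)$-good. Apply Lemma~\ref{RegularStep} $k$ times in succession, with $K/\epsilon$ in place of $K$. We check that its hypotheses persist. Each application lowers $D$ by at most $(\ln\delta)/(1-2\epsilon)$, so $D\geq\epsilon\delta$ throughout. Thus the maximum degree is always at most $(K/\epsilon)D$, and $p\leq2(\ln\delta)/(\epsilon\delta)$. It follows that at every stage
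\begin{equation*}
\eta\leq\frac{kC}{\epsilon\delta}\Bigl(1+\frac{2C\ln\delta}{\epsilon\delta}\Bigr)^k\leq\frac{Ce^{2C/\epsilon}}{\epsilon\ln\delta}\leq\epsilon^2.
\end{equation*}
By Observation~\ref{Prepend}, $\domhad(G)\geq k+1$.
\end{proof}

For every $K>1$ the constant in Theorem~\ref{Regular} is best possible. Indeed, for fixed $p\in(0,1)$, with high probability all degrees in $G(n,p)$ are $(1+o(1))pn$, while $\domhad(G(n,p))=(1+o(1))\frac{n}{\ln n}\ln\frac1{1-p}$ by~\cite{IW25}. Now let $p\to0$.

\section{Colouring}

Having no dominating $K_t$-model is inherited by subgraphs. So Theorem~\ref{Upper} bounds the minimum degree of every subgraph, and greedy colouring gives the following.

\begin{cor}\label{Colouring}
Let $t$ be sufficiently large, and let $k\coloneqq\floor{2t(\ln t+\ln\ln t+100)}$. Every graph with no dominating $K_t$-model is $k$-degenerate, and hence $(k+1)$-colourable and $(k+1)$-choosable.
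\end{cor}

The random graphs at the end of the previous section show that this degeneracy bound is within a factor $2+o(1)$ of optimal. A colouring bound of $o(t\ln t)$ would therefore need a different method.

\section{Open Problems}

Our results leave the following questions unanswered.

\begin{itemize}
\item Does minimum degree $(1+o(1))t\ln t$ force a dominating $K_t$-model in every graph? Theorem~\ref{Regular} gives this for nearly regular graphs, and Theorem~\ref{Upper} gives it in general up to a factor $2$. Since a graph with average degree $2d$ has a subgraph with minimum degree at least $d$, a positive answer would contain the leading terms of both theorems.

\item Is $\chi(G)=\OO(\domhad(G))$? This possibility is noted by Illingworth and Steiner~\cite{IS26}, and would strengthen the linear Hadwiger conjecture, recently proved by Norin and Steiner~\cite{NS26}. We do not know how to beat $t\ln t$ asymptotically even for the fractional chromatic number.

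\item What is the second-order term of $f(t)$? We have shown that $f(t)-2t\ln t$ lies between $-12t\ln\ln t$ and $(2+o(1))t\ln\ln t$, which does not even determine its sign.
\end{itemize}

\end{document}
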